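\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Limits on Winding Mode Annihilation\\ in String Gas Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

String Gas Cosmology attributes the three large dimensions of space to the annihilation of string winding modes. Two bounds on this process are proved within the usual framework: Type II strings on a torus, homogeneous dilaton gravity and tree-level kinetic theory. They hold for any equation of state and any anisotropy. First, a sum rule bounds the probability that a wound string of length $L$ ever joins another string by a constant times $L|\dot\varphi_0|$, where $\dot\varphi_0$ is the initial dilaton velocity. The value of the dilaton drops out. Hence a small, hot, weakly curved universe keeps windings in all nine directions with probability close to one. Second, for any initial size and expansion rate, the number of unexcited winding pairs about three large dimensions cannot fall below a constant times $\min(W_0,g_s^{-2})$, where $W_0$ is the initial number and $g_s$ the largest value of the string coupling.

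\section{Introduction}

String Gas Cosmology (SGC) \cite{BV,TV} offers a dynamical answer to the {\it dimensionality problem} of superstring theory. The universe begins as a small torus filled with hot strings. Strings wound about the torus resist its expansion, and a direction can grow only after they have annihilated. Since world sheets generically miss each other in more than three spatial dimensions, at most three directions should be liberated.

This counting tells us when strings can meet. It does not tell us whether they annihilate in the time available. According to the review \cite{RHB}, they do so only for a large enough initial dilaton. Later numerical work \cite{GKM1,GKM2} found that they generically do so if three dimensions first fluctuate to a large size.

In this paper I obtain bounds which apply to all solutions of the kinetic equations. The first shows that in a small universe the survival probability of a wound string has a lower bound which is independent of the value of the dilaton, and which tends to one at low curvature. The second shows that a large initial size does not help unless the string coupling is of order one.

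The next section describes earlier work, and Section 3 gives the physical reason for the bounds. Section 4 sets out the equations and assumptions. The two bounds are proved in Sections 5 and 6. The last section lists what they leave open.

\section{Challenges for Winding Mode Annihilation}

The dimension counting was tested for classical strings on a fixed background in \cite{Mairi}. In \cite{BEK}, dilaton gravity was coupled to the equations of a cosmic string network with a constant interaction strength. The windings then disappear during a loitering phase.

For fundamental strings the interaction strength decreases as the dilaton rolls. This is the {\bf freeze-out problem}. Easther, Greene, Jackson and Kabat \cite{EGJK} demonstrated freeze-out analytically for a static self-dual torus. For other initial data they integrated averaged Boltzmann equations numerically, and found that typically either all directions unwind or none does. Danos, Frey and Mazumdar \cite{DFM} estimated the rates in the pressureless phase and concluded that equilibrium is lost at once.

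These arguments leave a {\bf large radius loophole}. The rate grows with the length of the strings, and this might compensate for the falling coupling. Greene, Kabat and Marnerides \cite{GKM1,GKM2} argued numerically that it does so for three large dimensions in the radiation phase. Winding annihilation also remains the proposed exit from the stalled phase in recent work on the Hagedorn transition \cite{PRW}. To my knowledge there has been no bound valid for general pressures and radii.

Two earlier observations are close to the method used here. Jackson, Jones and Polchinski \cite{JJP} noted that the reconnection probability of a fundamental string is fixed by the long-range supergravity force between the colliding objects. Kaloper and Watson \cite{KW} integrated the equations of dilaton gravity to relate a time integral of the sources to boundary terms, in order to exclude changes of branch. The new step is to show that the interaction rate itself is a total derivative, up to a term of definite sign.

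\section{Heuristics of Winding Mode Freeze-Out}

The estimates in this section serve only as orientation. Let $\varphi$ be the rescaled dilaton, let $\omega=-\dot\varphi$, and let $E$ be the energy of the gas. A string of length $L$ joins other strings at a rate $\Gamma\sim Le^{\varphi}E$. The same combination $e^\varphi E$ sources the background, so $e^\varphi E\sim\omega^2$. As $\omega$ decays in a time $1/\omega$, we expect
\be
\int\Gamma\,dt\sim\omega_0L_0 .
\ee
A stronger coupling or a denser gas speeds up the collisions, but it also speeds up the dilaton.

Now take $W$ winding pairs on a large torus, and let $p$ be the probability that a given pair annihilates in one light-crossing time. For three large dimensions $p\sim g_s^2$. Each string annihilates at a rate $Wp/L$, while the energy of the wound strings alone forces $\omega\gtrsim\sqrt{Wp}/L$. Annihilation therefore keeps up only while $W\gtrsim1/p$. This resembles the familiar expectation that a cosmic string network has a density proportional to the inverse reconnection probability (see e.g. \cite{JJP}).

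What has to be proved is that neither the growth of $L$ nor an arbitrarily long loitering phase can defeat these estimates.

\section{Equations for the Interacting String Gas}

Consider Type II strings on $T^9$, with coordinates of period $2\pi$, a general metric $G_{ij}(t)$ and a two-form $B_{ij}(t)$. Write $l_s=\sqrt{\alpha'}$ and
\be \label{dil}
e^\varphi=(2\pi)^7\alpha'^4g_s^2/V ,
\ee
where $V$ is the volume of the torus. A subscript $0$ denotes the value at $t=0$.

Let $G=e^Te$. A string with momentum numbers $n$ and winding numbers $w$ has left- and right-moving momenta
\be
p_{L,R}=e^{-T}\bigl[n+(B\pm G)w/\alpha'\bigr],
\ee
and its energy $M$ obeys $M^2=p_L^2+4N_L/\alpha'=p_R^2+4N_R/\alpha'$ with $N_{L,R}\ge0$. Define
\be
L=2\pi\alpha'M,\qquad a=p_L/M,\qquad b=p_R/M .
\ee
Thus $L$ is the energy divided by the tension, and $|a|,|b|\le1$.

Differentiating $p_{L,R}$ gives antisymmetric terms, which are removed by separate time-dependent rotations of the left and right frames. What remains is
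\be
\dot p_L=-Hp_R,\qquad \dot p_R=-H^Tp_L ,
\ee
where $H$ is the matrix $\frac12e^{-T}(\dot G+\dot B)e^{-1}$ in the rotated frames. For a rectangular torus with $B=0$, $H={\rm diag}(\dot R_i/R_i)$. At fixed quantum numbers, and with $h=a\cdot Hb$, it follows that
\be \label{probe}
\dot L=-hL,\qquad \dot a=-Hb+ha,\qquad \dot b=-H^Ta+hb .
\ee

The background Lagrangian is $e^{-\varphi}(|H|^2-\dot\varphi^2)-E$, where $|H|^2={\rm tr}\,HH^T$ is the invariant metric on $O(9,9)/O(9)\times O(9)$ \cite{GV}. The rotated frames are parallel for this metric, so the equations of motion are
\begin{align}
\omega^2-|H|^2&=e^\varphi E, \label{E1}\\
\dot H+\omega H&=\tfrac12e^\varphi P, \label{E2}\\
-\dot\omega-|H|^2&=\tfrac12e^\varphi E . \label{E3}
\end{align}
Here $E=\sum M$ and $P=\sum M\,ab^T$, summed over all strings (or over the segments of very long strings). For an isotropic torus these are the equations of \cite{TV,RHB}.

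Take the usual branch $\omega_0>0$. By (\ref{E1}) and (\ref{E3}),
\be \label{om}
\dot\omega=-\tfrac12(\omega^2+|H|^2),\qquad |H|\le\omega .
\ee
Hence $\omega$ stays positive and bounded, and the background exists for all $t\ge0$. Two quantities are monotonic:
\be \label{mono}
\frac{d}{dt}(\omega L)\le-\tfrac12L(\omega-|H|)^2\le0,\qquad
\frac{d}{dt}(e^{-\varphi}\omega^2)=-e^{-\varphi}\omega|H|^2\le0 .
\ee
The second relation gives
\be \label{U}
E(t)\le U_0\equiv e^{-\varphi_0}\omega_0^2 .
\ee

Next we need the interaction rate. Two straight strings crossing at angle $\theta$ and relative speed $v$ reconnect with probability (\cite{Pol}; Eqs. (3.8) and (3.9) of \cite{JJP})
\be \label{JJP}
g_s^2\,\frac{(4\pi^2\alpha')^3}{V_\perp}\,
\frac{(1-\cos\theta\sqrt{1-v^2})^2}{8v\sin\theta\sqrt{1-v^2}},
\ee
where $V_\perp$ is the volume of the six transverse directions. Segments of lengths $l,l'$ at random positions cross at the rate $ll'v\sin\theta\,V_\perp/V$. In the rest frame of the first segment, $2\pi\alpha'M=l$, $2\pi\alpha'M'=l'/\sqrt{1-v^2}$ and $a\cdot a'=b\cdot b'=\cos\theta\sqrt{1-v^2}$. Using (\ref{dil}), the joining rate is
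\be \label{pair}
\frac{\pi\alpha'}{4}\,e^\varphi MM'(1-a\cdot a')(1-b\cdot b') .
\ee
This form is covariant and holds in any frame. It also holds for whole strings, since left- and right-movers average independently over a period.

All net charges vanish on a compact space, so $\sum M'a'=\sum M'b'=0$. The sum of the non-negative terms (\ref{pair}) over the whole gas is therefore
\be \label{Gamma}
\Gamma=\tfrac18Le^\varphi\,(E+a\cdot Pb)\ge0 .
\ee

The kinetic description consists of three assumptions.
\begin{itemize}
\item[(A1)] The background obeys (\ref{E1})--(\ref{E3}) with $\omega_0>0$. Its sources are those of the actual, fluctuating gas.
\item[(A2)] Strings split in two and join in pairs at random times, finitely often in a finite time, conserving energy and charges. The splitting rates are arbitrary. Between events, the strings that we follow obey (\ref{probe}).
\item[(A3)] Given the past history, a string joins another one at a rate of at most $c\,\Gamma$, where $c$ is a constant.
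\end{itemize}
Equation (\ref{JJP}) gives $c=1$. I keep $c$ free to allow for corrections of order one; the normalization used in \cite{EGJK} corresponds to $c=4$. For an excited string, (\ref{probe}) is the adiabatic approximation. It is valid for $\omega L\ll1$, a condition which is preserved in time by (\ref{mono}). Neither thermal equilibrium nor an equation of state is assumed.

\section{Progress for a Small Initial Universe}

\noindent{\bf The sum rule.} {\it Let $J=\omega L+\dot L=L(\omega-h)$, so that $0\le J\le2\omega L$. Between events,}
\be \label{sum}
4\Gamma=-\dot J-L\sigma^2,\qquad
\sigma^2={\rm tr}\bigl[(1-aa^T)H(1-bb^T)H^T\bigr]\ge0 .
\ee

To prove this, note that (\ref{probe}) gives
\be
\dot h=a\cdot\dot Hb-|Hb|^2-|H^Ta|^2+2h^2 .
\ee
Therefore
\begin{align}
\dot J/L&=\dot\omega-a\cdot(\dot H+\omega H)b+|Hb|^2+|H^Ta|^2-h^2 \nonumber\\
&=-\tfrac12e^\varphi(E+a\cdot Pb)-\bigl(|H|^2-|Hb|^2-|H^Ta|^2+h^2\bigr),
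\end{align}
by (\ref{E2}) and (\ref{E3}). The first term is $-4\Gamma/L$. The bracket is $\sigma^2$, which is non-negative because $1-aa^T$ and $1-bb^T$ are positive semi-definite. This proves (\ref{sum}).

For a momentum mode, (\ref{sum}) is the analog of the Raychaudhuri equation, with $\sigma$ in the role of the shear. For a winding mode it is the T-dual statement.

For a string which does not split, such as an unexcited singly wound string, integration gives
\be \label{tau1}
\int_0^\infty\Gamma\,dt\le\tfrac14J_0\le\tfrac12\omega_0L_0 .
\ee
Both constants are optimal. Take a pressureless gas in which only one radius $R$ varies, and a test string wound about that direction. Then $\sigma=0$. Moreover $e^{-\varphi}$ is quadratic in $t$ and $\dot R/R\propto e^\varphi$, so $R$ converges and $J\to0$. The first inequality is then an equality, and the second becomes one as $\dot R_0/R_0\to\omega_0$.

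An excited string may split. If it has $w_i\ne0$, so does at least one fragment. Follow one such fragment at each splitting, and call the resulting sequence of strings a {\it line}. The line ends when it first joins another string. Along any line,
\be \label{tau2}
\int\Gamma\,dt\le\omega_0L_0 .
\ee
To see this, consider
\be
Q=J+2\omega L=2\pi\alpha'\bigl(3\omega M-p_L\cdot Hp_R/M\bigr),\qquad 0\le Q\le4\omega L .
\ee
Between events $\dot Q\le-4\Gamma$, by (\ref{mono}) and (\ref{sum}). At a splitting, interpolate from the followed fragment to its parent by adding $sM'(1,a',b')$ to $(M,p_L,p_R)$. Here $0\le s\le1$, and primes refer to the other fragment. The conditions $|a|,|b|\le1$ hold along the way, so
\be
\frac{dQ}{ds}=2\pi\alpha'M'\bigl(3\omega-a'\cdot Hb-a\cdot Hb'+a\cdot Hb\bigr)\ge0 .
\ee
Thus $Q$ does not increase at a splitting, and (\ref{tau2}) follows.

The bounds (\ref{tau1}) and (\ref{tau2}) hold for every history of the gas. This allows us to control probabilities without closing a hierarchy of Boltzmann equations. Let $2\pi R_i(t)$ be the length of the shortest closed geodesic with $w_i\neq0$. For a rectangular torus, $R_i$ is the $i$'th radius.

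\medskip
\noindent{\bf Theorem 1.} {\it Assume (A1)--(A3). Choose $n$ strings with $w_i\ne0$ at $t=0$. Set $\tau_j=c\,\omega_0L_j(0)$, or $\tau_j=cJ_j(0)/4$ if string $j$ cannot split. Then line $j$ survives forever with probability at least $e^{-\tau_j}$. The number $S$ of lines which survive forever satisfies
\be \label{gen}
\langle\vartheta^S\rangle\le\prod_{j=1}^n\bigl[1-(1-\vartheta^2)e^{-\tau_j}\bigr]^{1/2},\qquad 0<\vartheta<1 ,
\ee
and $S\,R_i(t)\le\alpha'U_0$ at all times.}
\medskip

The proof uses the standard fact that a bounded quantity whose conditional mean rate of change has a fixed sign has a monotonic expectation value \cite{Bremaud}. Let $\Lambda_j(t)=c\int_0^t\Gamma_j\,dt'$ along line $j$. We have shown that $\Lambda_j\le\tau_j$.

Consider the quantity which equals $e^{\Lambda_j}$ while the line is alive, and zero afterwards. By (A3) its mean does not decrease. It starts at one and never exceeds $e^{\tau_j}$, which gives the first claim.

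For the second claim we must allow for events which end two lines at once. Define
\be
u_j=\bigl[1-(1-\vartheta^2)e^{\Lambda_j-\tau_j}\bigr]^{1/2}\in[\vartheta,1],\qquad
Z=\prod_{j\ {\rm alive}}u_j .
\ee
Between events,
\be \label{drift}
\dot Z/Z=-\tfrac12\sum_{j\ {\rm alive}}c\,\Gamma_j\,(u_j^{-2}-1).
\ee
An event which ends only line $j$ changes $Z$ by the fraction $u_j^{-1}-1\le\frac12(u_j^{-2}-1)$. An event which ends lines $j$ and $k$ changes it by the fraction
\be
(u_ju_k)^{-1}-1\le\tfrac12(u_j^{-2}-1)+\tfrac12(u_k^{-2}-1).
\ee
Events involving line $j$ occur at a total rate of at most $c\,\Gamma_j$. The mean gain from events therefore never exceeds the loss (\ref{drift}), and $\langle Z(t)\rangle\le Z(0)$. Since each factor of $Z$ is at least $\vartheta$, the limit $t\to\infty$ gives (\ref{gen}).

Finally, surviving lines are distinct strings, each of energy $M\ge\frac12|p_L-p_R|\ge R_i/\alpha'$. The last claim now follows from (\ref{U}), and the proof is complete.

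Let $\nu=\sum_je^{-\tau_j}$. Taking $\vartheta\to0$ in (\ref{gen}), and using Markov's inequality at $\vartheta=1/2$, we obtain
\be \label{tails}
{\rm Prob}(S=0)\le\prod_j(1-e^{-\tau_j})^{1/2},\qquad
{\rm Prob}(S\le\nu/4)\le2^{\nu/4}e^{-3\nu/8}\le e^{-\nu/5}.
\ee
I now apply these results to the two standard initial states of SGC.

\medskip
\noindent{\bf A gas of winding and momentum modes.} Suppose that $n$ unexcited strings at rest wind once about direction $i$ of an initially rectangular torus. Let $\Omega=nR_i(0)/(\alpha'U_0)$ be their share of $\omega_0^2$ in the constraint (\ref{E1}), and let $\tau=\pi c\,\omega_0R_i(0)$. The direction is ever unwound with probability at most $(1-e^{-\tau})^{n/2}$. With probability at least $1-\exp(-ne^{-\tau}/5)$,
\be
R_i(t)\le\frac{4e^{\tau}}{\Omega}\,R_i(0)\qquad\hbox{for all } t\ge0 ,
\ee
whatever the other eight directions do. Liberation thus needs $\tau\gtrsim\ln n$. For a string-sized torus and large $n$, this is incompatible with the condition $\omega_0l_s\ll1$ under which dilaton gravity applies. Even for $\omega_0l_s=1$, with $c=1$ and an initially static self-dual radius, (\ref{tau1}) shows that on average a fraction of at least $e^{-\pi/2}>1/5$ of the windings survives.

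\medskip
\noindent{\bf The thermal Hagedorn gas.} Here most of the energy is in a few long strings, for which Theorem 1 says little. However, a single light wound string is enough to keep a direction wound. I use two results of string thermodynamics on a fixed torus \cite{BV,DJT}. First, for any fixed total charge the density of states of the gas is asymptotically proportional to $E^{-9}e^{\beta_HE}$, with a charge-independent coefficient. As $E\to\infty$, the occupation numbers of any finite set of string states therefore become independent Bose and Fermi variables at the Hagedorn temperature $1/\beta_H$. Second, the density of heavy single-string states is $e^{\beta_HM}dM/M$, with $w_i$ Gaussian of variance proportional to $M$.

The fraction of states with $w_i=0$ thus falls as $M^{-1/2}$, and
\be
\sum_{M\le m,\ w_i\ne0}e^{-\beta_HM}\ge\ln(m/m_*)
\ee
for a constant $m_*$ which depends only on the initial torus. Bosonic and fermionic states come in degenerate pairs. Such a pair is empty with probability $(1-y)/(1+y)\le e^{-2y}$, where $y=e^{-\beta_HM}$. Hence, in the limit $E\to\infty$, the energy $M_1$ of the lightest string with $w_i\neq0$ satisfies ${\rm Prob}(M_1>m)\le\min(1,m_*/m)$.

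Apply Theorem 1 to this string, with $k=2\pi c\,\alpha'\omega_0$ and $\epsilon=km_*$. The probability that direction $i$ is ever free of winding is at most
\be \label{thermal}
\langle1-e^{-kM_1}\rangle\le\int_0^\infty ke^{-km}\min(1,m_*/m)\,dm\le\epsilon\bigl[1+\ln(1+1/\epsilon)\bigr].
\ee
For a string-sized torus, $\epsilon$ is of order $\omega_0l_s$. At high energy and low curvature, all nine directions therefore stay wound forever with probability $1-O(\epsilon\ln\epsilon^{-1})$. The light strings responsible are not resolved by Boltzmann equations which assign the same mean energy to all wound strings.

The initial value of the dilaton appears neither in $\tau_j$ nor in $\epsilon$. At fixed $\omega_0$ it enters these bounds only through $U_0$, that is, through the amount of string present. This explains the numerical finding of \cite{EGJK} that unwinding typically occurs only when few wound strings are there to begin with.

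\section{Progress for a Large Initial Universe}

Theorem 1 loses its force if $\omega_0L_0\gg1$. This is the regime of the large radius loophole. For it I adopt the description of the radiation phase used in \cite{EGJK,GKM1,GKM2}. There are $W$ strings wound once about a closed geodesic of length $L=2\pi R$, and $W$ strings wound in the opposite sense. By (\ref{pair}), an unexcited pair at rest annihilates at the rate
\be
\Gamma_2=\pi e^\varphi R^2/\alpha' .
\ee
I assume that the actual rate per pair is at most $c\,\Gamma_2$, which allows for a bounded amount of motion and excitation. The other matter, the pair creation rate and the other moduli are arbitrary.

The dimensionless strength of the interaction is
\be \label{p}
p=L\Gamma_2=\frac{g_s^2}{2}\Bigl(\frac{R}{l_s}\Bigr)^3\frac{(2\pi l_s)^9}{V}.
\ee
With three radii equal to $R$ and six equal to $l_s$, we have $p=g_s^2/2$ for every $R$. Enlarging any of the other six directions lowers $p$.

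\medskip
\noindent{\bf Theorem 2.} {\it Assume (A1) and $p(t)\le p_*$ for all $t\geq 0$. Let $\delta=\frac72c\sqrt{p_*}$.

(a) If $W$ obeys a Boltzmann equation with $\dot W\ge-c\,\Gamma_2W^2$, then at all times
\be \label{relic}
W(t)\ge\bigl(W_0^{-1/2}+\delta\bigr)^{-2}.
\ee

(b) If $W$ is a random integer which decreases in unit steps at a rate of at most $c\,\Gamma_2W^2$, then for every integer $1\le n\le W_0$,
\be \label{ext}
{\rm Prob}(W\ \hbox{ever reaches}\ 0)\le\bigl(1-e^{-2\delta\sqrt n}\bigr)^n .
\ee}

Both parts follow from the estimate
\be \label{key}
\int_{\{t:\,W(t)\ge w\}}\Gamma_2\,dt\le\frac72\sqrt{\frac{p_*}{w}}\qquad\hbox{for every } w>0 .
\ee
To prove it, use the time variable $N$ with $dN=\omega\,dt$, and set $z=\omega L$ and $x=\dot L/(\omega L)$. Then $\Gamma_2\,dt=(p/z)\,dN$. Since $|x|\le|H|/\omega$ and $p\propto e^\varphi L^3$, Eq. (\ref{om}) gives
\be
\frac{d\ln z}{dN}\le-\frac12(1-x)^2,\qquad \frac{d\ln p}{dN}=3x-1 .
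\ee
The combination $\zeta=zp^{-2/9}$ therefore decreases at a guaranteed rate:
\be \label{zeta}
\frac{d\ln\zeta}{dN}\le-\frac12\Bigl(x-\frac13\Bigr)^2-\frac29\le-\frac29 .
\ee

Whenever $W\ge w$, the constraint (\ref{E1}) implies $\omega^2\ge2we^\varphi R/\alpha'$. This is the same as $z^2\ge4wp$, or $p^{5/9}\le\zeta^2/4w$. Combine this with $p\le p_*$, and set $\zeta_*=2\sqrt w\,p_*^{5/18}$. Then
\be
\frac pz=\frac{p^{7/9}}{\zeta}\le\frac12\sqrt{\frac{p_*}{w}}\;
\min\Bigl\{\frac{\zeta_*}{\zeta},\Bigl(\frac{\zeta}{\zeta_*}\Bigr)^{9/5}\Bigr\}.
\ee
By (\ref{zeta}), $dN\le\frac92|d\ln\zeta|$. The integral of the minimum over all values of $\ln\zeta$ is $1+\frac59$. The numerical factor is $\frac12\cdot\frac92\cdot\frac{14}{9}=\frac72$, which proves (\ref{key}).

For part (a), suppose that $W$ first reaches a value $w<W_0$ at time $t_1$. Integrating $d(1/W)/dt\le c\,\Gamma_2$ up to $t_1$ gives
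\be
w^{-1}-W_0^{-1}\le\delta\,w^{-1/2}.
\ee
Dividing by $w^{-1/2}+W_0^{-1/2}$ yields $w^{-1/2}-W_0^{-1/2}\le\delta$, which is (\ref{relic}).

For part (b), define $s(t)=c\int_0^t\Gamma_2\min(W,n)\,dt'$. Summing (\ref{key}) over $w=1,\dots,n$ gives $s\le2\delta\sqrt n$ for every history. Fix $s_*>2\delta\sqrt n$, and let
\be
u=1-e^{s-s_*},\qquad Z=u^{\min(W,n)} ,
\ee
stopped when $W$ first vanishes. If $1\le W\le n$, then between events $\dot Z=-Wu^{W-1}(1-u)\dot s$. An annihilation raises $Z$ by $u^{W-1}(1-u)$, and occurs at a rate of at most $c\,\Gamma_2W^2=W\dot s$. If $W>n$, annihilations leave $Z$ unchanged and $\dot Z\le0$. Pair creation never raises $Z$. Hence $\langle Z(t)\rangle\le Z(0)=(1-e^{-s_*})^n$. Since $Z=1$ when $W=0$, letting $s_*\to2\delta\sqrt n$ gives (\ref{ext}). This completes the proof.

The dependence of (\ref{key}) on $p_*$ and $w$ cannot be improved. For a static self-dual torus containing $w$ winding pairs and $w$ momentum pairs along one direction, the integral equals $\sqrt{p_*/2w}$.

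\medskip
\noindent{\bf Three large dimensions.} Take three equal radii and six static self-dual ones, as in \cite{GKM1}. The hypothesis on $p$ then follows from the initial data. Let $A=e^{-\varphi}\omega$. Equations (\ref{E1})--(\ref{E3}) give
\be
\frac{d}{dt}\bigl[A(3x-1)\bigr]=\tfrac12(3P_{11}-E)\le0,\qquad
\frac{d\ln A}{dN}=\tfrac12(1-3x^2)>0 ,
\ee
where $3P_{11}\le E$ because $|a|,|b|\le1$. The coupling grows only while $3x-1>0$, and once this fails it never holds again. While it holds, $x\le x_0$, and so $3x-1\le(3x_0-1)e^{-(1-3x_0^2)N/2}$. Integrating over $N$,
\be
g_s^2(t)\le g_*^2\equiv g_s^2(0)\exp\Bigl[\frac{2\max(3x_0-1,0)}{1-3x_0^2}\Bigr].
\ee
In particular $g_*=g_s(0)$ if the coupling is not growing initially.

We now have $\delta<2.5\,c\,g_*$. Starting from many windings, part (a) shows that at least of order $(2.5\,c\,g_*)^{-2}$ pairs remain forever. Part (b), with $n=\lfloor\delta^{-2}\rfloor\le W_0$, bounds the probability of complete annihilation by $e^{-n/7}$. This is exponentially small in $1/g_*^2$. Neither statement depends on the initial radius or on $\omega_0$.

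These results do not contradict the numerical work of \cite{GKM1,GKM2}, but they locate its successful cases. There, weak coupling is imposed on $e^\varphi$, which leaves $g_s^2\propto e^\varphi R^3$ free to be large. A direction is counted as unwound once $W<1/2$. By (\ref{relic}), reaching this value from $W_0\ge1$ in the radiation phase requires $\delta>\sqrt2-1$. The window therefore closes as $g_*\to0$. In the same way, a constant interaction strength of order one, as for the cosmic string equations used in \cite{BEK}, corresponds to $p\sim1$.

\section{Problems for Winding Mode Annihilation}

The theorems concern the kinetic description of Section 4. Like earlier Boltzmann treatments, it averages over the discrete resonances of the string amplitude \cite{JJP}. On a string-sized torus the discreteness can matter \cite{DFM}, and coherent transitions on a background which stays at a resonance are not covered. Nor have I treated heterotic strings, wrapped branes, inhomogeneous backgrounds, sudden fluctuations of the radii, or $\alpha'$ corrections.

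Two gaps remain within the framework. For the thermal gas, (\ref{thermal}) shows that the windings persist, but the accompanying bound $R_i\le\alpha'U_0$ is weak at high energy. Also, neither theorem applies if all wound strings are both much longer than $1/\omega_0$ and highly excited.

The sum rule also holds on the branch with increasing dilaton. There $J\le0$, so for a string which does not split the integral of $\Gamma$ up to any time is at most $\frac12\dot\varphi L$ at that time. Annihilation again requires $|\dot\varphi|L\gtrsim1$.

The absence of a dilaton potential is essential. Suppose instead that the dilaton is fixed, and that $d\ge2$ equal radii expand according to Einstein's equations, with $(\dot R/R)^2\propto ER^{-d}$. As long as one winding pair remains, $E/R$ is bounded below. It is also bounded above, because $P_{11}\ge-E/d$. Since $\Gamma_2\propto R^{2-d}$, the integral $\int\Gamma_2\,dt$ is comparable to
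\be
\int^\infty R^{(1-d)/2}\,dR ,
\ee
which diverges exactly for $d\le3$. With the rate $\Gamma_2$, the last pair then annihilates with certainty in just the dimensions proposed in \cite{BV}. But in Einstein gravity the windings do not halt an isotropic expansion. The rolling dilaton which lets them confine space is also what prevents their annihilation. A weakly coupled realization of the mechanism has to separate these two effects.

\end{document}
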